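\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Coc}{Coc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Db}{D^b}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\bilim}{bilim}
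\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\MM}{\cat{M}}
\newcommand{\EE}{\cat{E}}
\newcommand{\cA}{\cat{A}}
\newcommand{\cB}{\cat{B}}
\newcommand{\cC}{\cat{C}}
\newcommand{\cS}{\cat{S}}
\newcommand{\cP}{\cat{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inv}{^{-1}}
\newcommand{\isotoo}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\tristars}{\begin{center}$*\;*\;*$\end{center}}

\begin{document}

\title{Green equivalences for diagrams of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Green equivalence of Balmer and Dell'Ambrogio from one subgroup to any diagram of subgroups. For finite groups we determine exactly modulo which families it holds: certain coset complexes must be simply connected. For groups of Lie type of rank at least three, no quotient is needed at all. Ambidexterity is not assumed, and there is a version for all discrete groups. We also prove that idempotent-completion cannot be removed from the original theorem.
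\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

The \emph{Green correspondence} \cite{Gre64}, and the equivalence of categories behind it \cite{Gre72}, describe part of the modular representation theory of a finite group~$G$ in terms of a subgroup. After extensions to infinitely generated modules \cite{BW01} and to complexes \cite{CWZ20}, Balmer and Dell'Ambrogio proved this equivalence for every \emph{Mackey 2-functor}~$\MM$. Write $\MM(H;D)\subseteq\MM(H)$ for the retracts of objects induced from~$D$, and similarly for a set of subgroups. For $D\le H\le G$, their result \cite[Theorem~1.3]{BD21} is the equivalence
\begin{equation}\label{eq:BD}
\Ind_H^G\colon\bigg(\frac{\MM(H;D)}{\MM(H;\fX_0)}\bigg)^\natural\isotoo\bigg(\frac{\MM(G;D)}{\MM(G;\fX_0)}\bigg)^\natural .
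\end{equation}
Here $\fX_0=\{D\cap{}^gD\mid g\in G\smallsetminus H\}$, the fractions are additive quotients, and $(-)^\natural$ is idempotent-completion.

The quotient can discard a great deal. If $G=\mathrm{GL}_n(\mathbb F_p)$, with $D$ a Sylow $p$-subgroup and $H$ its normalizer, then $\fX_0$ contains subgroups of index~$p$ in~$D$, and \eqref{eq:BD} is blind to everything induced from them. It is natural to ask whether the denominator can be made smaller, and whether the completion is needed.

\tristars

We answer both questions. With a single subgroup~$H$, the denominator turns out to be optimal (Remark~\ref{Rem:optimal}). It can however be shrunk, even to zero, by letting several subgroups cooperate.

Let $I$ be a poset and let $D_i\le H_i\le G$ be subgroups, with $D_i\le D_j$ and $H_i\le H_j$ whenever $i\le j$. For $Q\le G$ consider the \emph{coset poset}
\[
\Delta_Q=\big\{\,(i,gH_i)\ \big|\ i\in I,\ g\in G,\ Q\le{}^gD_i\,\big\},
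\]
ordered by the order of~$I$ and inclusion of cosets. It is non-empty exactly when $Q$ belongs to the family~$\fF$ of subconjugates of the~$D_i$. (A \emph{family} is a possibly empty set of subgroups closed under conjugation and under taking subgroups.) Call $Q$ a \emph{vertex of~$\MM$} if some object of $\MM(Q)$ is not a retract of a sum of objects induced from proper subgroups. Finally, let $\colim$ denote the \emph{amalgam}, that is, the 2-categorical colimit among idempotent-complete additive categories (Definition~\ref{Def:amalgam}).

\begin{Thm}[Theorem~\ref{Thm:main}]\label{Thm:intro}
Let $\MM$ be a Mackey 2-functor for the finite group~$G$. Let $\fX\subseteq\fF$ be any family and put $\fX_i=\{Q\in\fX\mid Q\le D_i\}$. Then the functor
\[
\colim_{i\in I}\ \frac{\MM(H_i;D_i)}{\MM(H_i;\fX_i)}\longrightarrow\bigg(\frac{\MM(G;\fF)}{\MM(G;\fX)}\bigg)^\natural
\]
given by induction is an equivalence if and only if $\Delta_Q$ is simply connected for every vertex $Q$ of~$\MM$ in $\fF\smallsetminus\fX$.
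\end{Thm}

When $I$ is a point, $\Delta_Q$ is discrete, and it has more than one element exactly when $Q$ is subconjugate to a member of~$\fX_0$. So \eqref{eq:BD} is the zero-dimensional case of the `if' direction.

Theorem~\ref{Thm:main} is more general in three ways. The poset~$I$ may be any category. Induction need only be \emph{left} adjoint to restriction. And $G$ may be any discrete group, provided that in the `if' direction the condition is also imposed on the infinite members of $\fF\smallsetminus\fX$.

For the second question, the survey \cite{Del23} describes the completion in~\eqref{eq:BD} as a priori necessary even when $\MM$ takes idempotent-complete values. We show that it really is.

\begin{Thm}[Theorem~\ref{Thm:counter} and Proposition~\ref{Prop:nose}]\label{Thm:intro-nose}
Let $G=C_6\wr C_2$, $D=C_6\times1$ and $H=N_G(D)$. For finitely generated integral representations, and for their bounded derived categories, \eqref{eq:BD} becomes false if $(-)^\natural$ is omitted. On the other hand, for any groups $D\le H\le G$, it can be omitted whenever the values of~$\MM$ are idempotent-complete and have countable coproducts.
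\end{Thm}

The second assertion removes the triangulation required in \cite[Proposition~5.12]{BD21}.

\tristars

Here are some applications. For groups of Lie type the denominator disappears:

\begin{Cor}[Apply Theorem~\ref{Thm:intro} to Example~\ref{Exa:Lie}]\label{Cor:intro-Lie}
Let $G$ be a finite reductive group in characteristic~$p$ whose BN-pair has rank at least three. Let $P_J$ be its standard parabolic subgroups and $S$ the Sylow $p$-subgroup of~$P_\varnothing$. For every Mackey 2-functor~$\MM$, induction yields an equivalence
\[
\colim_{|J|\le2}\ \MM(P_J;S)\isotoo\MM(G;S)^\natural .
\]
In particular, if $\kk$ is a field of characteristic~$p$, then $\mods(\kk G)$ is the amalgam of the $\mods(\kk P_J)$ with $|J|\le2$. The same holds for bounded derived categories of equivariant coherent sheaves on a $G$-variety over~$\kk$.
\end{Cor}

For an arbitrary finite group, $p$-local subgroups reduce the denominator to the objects induced from the trivial group:

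\begin{Cor}[Apply Theorem~\ref{Thm:main} to Example~\ref{Exa:normalizer}]\label{Cor:intro-norm}
Let $p$ be a prime dividing~$|G|$ and let $\fF_p$ denote the $p$-subgroups of the group at hand. For every Mackey 2-functor~$\MM$, for instance genuine equivariant spectra or Kasparov theory, we have
\[
\colim_{[\sigma]}\ \frac{\MM(N_G(\sigma);\fF_p)}{\MM(N_G(\sigma);1)}\isotoo\bigg(\frac{\MM(G;\fF_p)}{\MM(G;1)}\bigg)^\natural,
\]
where $[\sigma]$ runs over the conjugacy classes of non-empty chains of non-trivial $p$-subgroups.
\end{Cor}

Even with one subgroup, we reach examples outside the scope of~\cite{BD21}:

\begin{Cor}[Apply Corollary~\ref{Cor:BD} to Example~\ref{Exa:left}]\label{Cor:intro-inf}
For arbitrary discrete groups $D\le H\le G$ and any ring~$R$, induction is an equivalence
\[
\frac{\Mod(RH;D)}{\Mod(RH;\fX_0)}\isotoo\frac{\Mod(RG;D)}{\Mod(RG;\fX_0)} .
\]
The same is true for the homotopy categories of na\"ive equivariant spectra.
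\end{Cor}

\begin{Rem}
Besides \cite{BD21}, the closest earlier results express a category as a \emph{limit along restriction}. Balmer \cite{Bal15} and Maillard \cite{Mai21} recover $\MM(G)$ from $p$-subgroups under $p$-local hypotheses on~$\MM$. Mathew \cite{Mat16} and Hunt \cite{Hun20} obtain subgroup and normalizer decompositions of the stable module $\infty$-category, and G\'omez and Pol \cite{GP26} prove $\infty$-categorical descent results for discrete groups. Passing to left adjoints turns limits like Hunt's into colimits of presentable $\infty$-categories, but this says nothing directly about amalgams of their homotopy categories. Our theorem concerns plain additive categories and arbitrary subquotients. It needs no enhancement and no $p$-locality, and its condition is necessary as well as sufficient.
\end{Rem}

\begin{Rem}
The proof builds on familiar ideas. Theorem~\ref{Thm:codescent} is a dual form of the theorem of B\'enabou and Roubaud \cite{BR70}. Testing a decomposition on fixed points is the method of Webb \cite{Web91} and Dwyer \cite{Dwy97}, also followed in \cite{Hun20}. The link between amalgams of \emph{groups} and simply connected coset posets is Tits' lemma \cite{Tit86}. For the converse we twist the classical Brauer construction by a local system.
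\end{Rem}

\begin{Rem}
Auslander and Kleiner \cite{AK94} prove a Green correspondence for a single pair of adjoint functors; see also \cite{CWZ20,Zim20}. In view of their work, it is no surprise that one adjunction suffices when $I$ is a point. One-sided Mackey 2-functors for infinite groups appear in Kendall \cite{Ken24}. MacQuarrie \cite{Mac10} treats virtually pro-$p$ groups, which we do not cover.
\end{Rem}

Sections \ref{sec:add} and~\ref{sec:Mackey} fix the language and Sections \ref{sec:codescent} and~\ref{sec:Green} prove the main theorem. Section~\ref{sec:nose} deals with idempotents and Section~\ref{sec:examples} with the corollaries.

%------------------------------------------------------------------
\section{Additive preliminaries}\label{sec:add}
%------------------------------------------------------------------

\begin{Conv}
We fix a discrete group~$G$ and an infinite regular cardinal $\kappa>|G|$. \emph{Small} means of cardinality less than~$\kappa$. For finite~$G$ we take $\kappa=\aleph_0$, so that small means finite. All $G$-sets are small, and an \emph{orbit} is a transitive $G$-set.

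A \emph{$\oplus$-category} is an additive category with small coproducts. A \emph{$\oplus$-functor} is a functor preserving them, and $\Fun_\oplus$ denotes the category of such functors. For finite~$G$ these are just additive categories and functors. Throughout, $\cA$ denotes an idempotent-complete $\oplus$-category.
\end{Conv}

\begin{Rec}\label{Rec:quotient}
Let $\cB$ be a full subcategory of a $\oplus$-category~$\cC$, closed under small coproducts. The quotient $\cC/\cB$ has the objects of~$\cC$, and its morphisms are taken modulo those that factor through~$\cB$. A map out of a small coproduct factors through~$\cB$ if and only if all its components do. Hence $\cC\to\cC/\cB$ is a $\oplus$-functor between $\oplus$-categories, and so is $\cC\to\cC^\natural$. Precomposition identifies $\Fun_\oplus((\cC/\cB)^\natural,\cA)$, up to equivalence, with the full subcategory of $\Fun_\oplus(\cC,\cA)$ of functors vanishing on~$\cB$.
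\end{Rec}

\begin{Rec}\label{Rec:cocone}
Let $i\mapsto\cC_i$ be a pseudo-functor from a category~$I$ to $\oplus$-categories, and write $a_!\colon\cC_i\to\cC_j$ for the $\oplus$-functor given by $a\colon i\to j$. A \emph{cocone} to~$\cA$ consists of $\oplus$-functors $\Phi_i\colon\cC_i\to\cA$ and isomorphisms $\Phi_i\cong\Phi_ja_!$ compatible with identities and composition. Cocones form the category
\[
\Coc(\cC_\bullet,\cA)=\bilim_{i\in I^\op}\Fun_\oplus(\cC_i,\cA).
\]
The \emph{total category}, or Grothendieck construction, has objects $(i,x)$ with $x\in\cC_i$. Its arrows $(i,x)\to(j,y)$ are pairs $(a\colon i\to j,\ \alpha\colon a_!x\to y)$, called \emph{cocartesian} if $\alpha$ is invertible. A cocone is the same as a functor from the total category to~$\cA$ which inverts cocartesian arrows and is a $\oplus$-functor on each~$\cC_i$.
\end{Rec}

\begin{Def}\label{Def:amalgam}
A cocone to an idempotent-complete $\oplus$-category~$\cC$ exhibits $\cC$ as the \emph{amalgam} of the~$\cC_i$ if the induced functor $\Fun_\oplus(\cC,\cA)\to\Coc(\cC_\bullet,\cA)$ is an equivalence for every~$\cA$. We then write $\colim_i\cC_i\isotoo\cC$.
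\end{Def}

\begin{Rem}\label{Rem:amalgam}
This determines $\cC$ up to equivalence, and the amalgam of a single category is its idempotent-completion. For $\kappa=\aleph_0$ the amalgam has a simple presentation. Invert the cocartesian arrows of the total category, linearize over~$\bbZ$, and impose $[\alpha+\beta]=[\alpha]+[\beta]$ for parallel maps in each~$\cC_i$. Then adjoin finite sums and images of idempotents.
\end{Rem}

\begin{Rec}
The fundamental groupoid $\Pi(\Delta)$ of a category~$\Delta$ is obtained by inverting all arrows. We call $\Delta$ \emph{simply connected} if it is non-empty and $\Pi(\Delta)$ has exactly one arrow from any object to any other, or to itself. Equivalently, the nerve of~$\Delta$ is connected and has trivial fundamental group.
\end{Rec}

%------------------------------------------------------------------
\section{Sieves and left Mackey 2-functors}\label{sec:Mackey}
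%------------------------------------------------------------------

We keep half of the axioms of \cite{BD20} and phrase them with $G$-sets.

\begin{Def}\label{Def:Mackey}
A \emph{left Mackey 2-functor} for~$G$ is a contravariant pseudo-functor $T\mapsto\MM(T)$, $f\mapsto f^*$, from $G$-sets to additive categories such that:
\begin{enumerate}[(M1)]
\item Restriction $\MM(\coprod_kT_k)\to\prod_k\MM(T_k)$ is an equivalence for every small family.
\item Every $f^*$ has a left adjoint~$f_!$.
\item For all $u\colon U\to T$ and $v\colon V\to T$, the mate $(\mathrm{pr}_1)_!\,\mathrm{pr}_2^*\Rightarrow u^*v_!$ attached to the pullback $U\times_TV$ is invertible.
\end{enumerate}
For a subgroup $H\le G$ we write $\MM(H)$ for $\MM(G/H)$. We fix such an~$\MM$ from now on.
\end{Def}

\begin{Exa}
For finite~$G$, a Mackey 2-functor for~$G$ in the sense of \cite{BD20,BD21} gives a left Mackey 2-functor by evaluation on the action groupoids $G\ltimes T$. Indeed, this construction preserves coproducts and takes pullbacks to Mackey squares \cite[Appendix~B]{BD20}.
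\end{Exa}

\begin{Rem}\label{Rem:sums}
By (M1) and (M2), induction along the fold map $\coprod_kT\to T$ provides small coproducts in~$\MM(T)$. They are preserved by the left adjoints~$f_!$, and also by the~$f^*$ because of~(M3). If $U=\coprod_kU_k$ with inclusions~$\iota_k$, then $x\cong\coprod_k(\iota_k)_!(x|_{U_k})$ for every $x\in\MM(U)$.
\end{Rem}

\begin{Not}
Let $\EE$ be the category of pairs $(U,x)$ with $x\in\MM(U)$. An arrow $(U,x)\to(V,y)$ \emph{over} $\varphi\colon U\to V$ is a map $x\to\varphi^*y$, or equivalently a map $\varphi_!x\to y$. It is \emph{cartesian} if the former is invertible, \emph{cocartesian} if the latter is, and \emph{vertical} if $\varphi=\id$.
\end{Not}

\begin{Def}
A \emph{sieve} on a $G$-set~$T$ is a class~$\cS$ of $G$-maps $U\to T$ which is closed under precomposition and contains every map whose restrictions to all orbits lie in~$\cS$. We let
\[
\MM(T;\cS)\subseteq\MM(T)
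\]
be the full subcategory of retracts of the objects $u_!x$ with $u\in\cS$. It is closed under small coproducts.
\end{Def}

\begin{Exa}\label{Exa:sieves}
A family $\fD$ of subgroups of~$H$ defines a sieve on~$G/H$. It consists of the maps for which all points over the coset~$H$ have their stabilizer in~$\fD$. We write $\MM(H;\fD)$ for the resulting category. A subgroup, or a set of subgroups, stands for the family it generates in~$H$. For finite~$G$ this agrees with the notation of~\cite{BD21}.

If $\fX$ is a family of subgroups of~$G$ and $\cS$ is a sieve on~$T$, we write $\cS\cap\fX$ for the sieve of those $U\to T$ in~$\cS$ such that all stabilizers of~$U$ lie in~$\fX$. An \emph{$\fX$-orbit} is an orbit with stabilizers in~$\fX$.
\end{Exa}

\begin{Def}\label{Def:vertex}
For an orbit~$U$, let $\cP_U$ be the sieve of maps to~$U$ that admit no section. Thus a map of orbits lies in~$\cP_U$ if and only if it is not invertible. A subgroup~$Q$ is a \emph{vertex of~$\MM$} if $\MM(G/Q;\cP_{G/Q})\ne\MM(G/Q)$.
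\end{Def}

\begin{Exa}
For a finite group, the vertices of $\mods(\kk-)$ in characteristic~$p$ are the $p$-subgroups. For genuine spectra every subgroup is a vertex, since geometric fixed points kill properly induced objects but not the sphere.
\end{Exa}

%------------------------------------------------------------------
\section{Codescent along induction}\label{sec:codescent}
%------------------------------------------------------------------

Fix a sieve $\cS$ on~$T$. We show that $\MM(T;\cS)^\natural$ is the amalgam of the categories $\MM(U)$ over the orbits $U\to T$ in~$\cS$.

\begin{Not}
Let $\EE_\cS$ be the category of pairs $e=(u,x)$ with $u\colon U\to T$ in~$\cS$ and $x\in\MM(U)$. Its arrows are the arrows of~$\EE$ whose underlying $G$-map commutes with the maps to~$T$. Let $\EE^\circ_\cS$ be the full subcategory where $U$ is an orbit. Both are total categories as in Recollection~\ref{Rec:cocone}, so we may speak of cocones on them. Induction gives a cocone
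\[
\Lambda\colon\EE_\cS\to\MM(T;\cS),\qquad(u,x)\mapsto u_!x .
\]
Maps $\Lambda e\to m$ in $\MM(T)$ correspond to arrows $e\to(T,m)$ of~$\EE$ over~$u$.
\end{Not}

\begin{Lem}\label{Lem:orbits}
For every cocone $\Phi$ on~$\EE_\cS$ and every decomposition $U=\coprod_kU_k$, the canonical map $\coprod_k\Phi(U_k,x|_{U_k})\to\Phi(U,x)$ is invertible. Moreover, restriction $\Coc(\EE_\cS,\cA)\to\Coc(\EE^\circ_\cS,\cA)$ is an equivalence.
\end{Lem}

\begin{proof}
For the first claim, apply the $\oplus$-functor $\Phi(U,-)$ to the decomposition of~$x$ in Remark~\ref{Rem:sums}, and use that $\Phi$ inverts cocartesian arrows over the~$\iota_k$.

A cocone $\Phi$ on~$\EE_\cS^\circ$ extends to a functor $\Phi^+(U,x)=\coprod_O\Phi(O,x|_O)$, where $O$ runs over the orbits of~$U$. It is a $\oplus$-functor in~$x$. For $\varphi\colon U\to V$ and an orbit $O'\subseteq V$, we have $(\varphi_!x)|_{O'}\cong\coprod_O(\varphi|_O)_!(x|_O)$, where $O$ runs over the orbits above~$O'$. So $\Phi^+$ inverts cocartesian arrows. By the first claim, $\Phi\mapsto\Phi^+$ is quasi-inverse to restriction.
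\end{proof}

\begin{Thm}[Codescent]\label{Thm:codescent}
Composition with~$\Lambda$ is an equivalence
\[
\Fun_\oplus(\MM(T;\cS),\cA)\isotoo\Coc(\EE^\circ_\cS,\cA).
\]
For any family~$\fX$, the functors vanishing on $\MM(T;\cS\cap\fX)$ correspond to the cocones vanishing over all $\fX$-orbits.
\end{Thm}

\begin{proof}
The second statement follows from the first, because $\MM(T;\cS\cap\fX)$ is generated under small coproducts and retracts by objects induced from $\fX$-orbits in~$\cS$.

By Lemma~\ref{Lem:orbits} we may replace $\EE_\cS^\circ$ by~$\EE_\cS$. Let $\cat N$ be the $\oplus$-category with the objects of~$\EE_\cS$ and with $\cat N(e,e')=\Hom(\Lambda e,\Lambda e')$. Since $\cat N^\natural\simeq\MM(T;\cS)^\natural$, we may also replace $\MM(T;\cS)$ by~$\cat N$. Then $\Lambda$ is the identity on objects.

We first write every map of~$\cat N$ as a fraction. Let $e'=(v\colon V\to T,\,y)$ and $m=\Lambda e'$. For $u\colon U\to T$ in~$\cS$, consider the objects $m_U=(U,u^*m)$ and $e'_U=(U\times_TV,\mathrm{pr}_2^*y)$ of~$\EE_\cS$. Over the pullback square lies a commutative square in~$\EE$
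\[
\xymatrix@R=1.6em{e'_U\ar[r]^-{r_U}\ar[d]_-{c_U}&e'\ar[d]\\ m_U\ar[r]&(T,m)}
\]
whose horizontal arrows are cartesian and whose right arrow corresponds to~$\id_m$. Axiom (M3) says precisely that $c_U$ is cocartesian. Now let $e=(u,x)$. A map $\alpha\colon\Lambda e\to m$ has an adjoint, which is a vertical arrow $\tilde\alpha\colon e\to m_U$. The square shows that $\Lambda(r_U)\Lambda(c_U)\inv$ is the counit $u_!u^*m\to m$. Hence
\begin{equation}\label{eq:fraction}
\alpha=\Lambda(r_U)\,\Lambda(c_U)\inv\,\Lambda(\tilde\alpha).
\end{equation}
Therefore, for functors $\Psi,\Psi'$ on~$\cat N$, every natural transformation $\Psi\Lambda\Rightarrow\Psi'\Lambda$ is already natural on~$\cat N$. This proves full faithfulness.

Given a cocone $\Phi$ on~$\EE_\cS$, define $\Psi(e)=\Phi(e)$ and
\[
\Psi(\alpha)=\Phi(r_U)\,\Phi(c_U)\inv\,\Phi(\tilde\alpha).
\]
We check in three steps that $\Psi$ is a functor with $\Psi\Lambda=\Phi$.

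(1) \emph{We have $\Psi(\Lambda f)=\Phi(f)$ for $f\colon e\to e'$.} Let $f$ lie over~$\varphi$. As $r_U$ is cartesian, $f=r_Uf'$ for an arrow $f'$ over $(\id,\varphi)\colon U\to U\times_TV$. The arrow $c_Uf'$ is vertical, and its composite to $(T,m)$ corresponds to~$\Lambda f$. So $c_Uf'=(\Lambda f)^\sim$, and $\Psi(\Lambda f)=\Phi(r_U)\Phi(f')=\Phi(f)$.

(2) \emph{We have $\Psi(\alpha\circ\Lambda f)=\Psi(\alpha)\Phi(f)$ for $f\colon(W,z)\to e$.} The map $W\to U$ underlying~$f$ induces arrows $j\colon m_W\to m_U$ and $k\colon e'_W\to e'_U$. By uniqueness of factorizations through cartesian arrows,
\[
\tilde\alpha f=j\circ(\alpha\circ\Lambda f)^\sim,\qquad c_Uk=jc_W,\qquad r_Uk=r_W .
\]
The last two equations give $\Phi(r_U)\Phi(c_U)\inv\Phi(j)=\Phi(r_W)\Phi(c_W)\inv$. The first then gives the claim.

(3) \emph{We have $\Psi(\beta\alpha)=\Psi(\beta)\Psi(\alpha)$.} Put $\gamma=\beta\,\Lambda(r_U)\Lambda(c_U)\inv$. Applying (2) to both sides of $\gamma\,\Lambda(c_U)=\beta\,\Lambda(r_U)$ gives $\Psi(\gamma)=\Psi(\beta)\Phi(r_U)\Phi(c_U)\inv$. By \eqref{eq:fraction} and~(2),
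\[
\Psi(\beta\alpha)=\Psi(\gamma\,\Lambda(\tilde\alpha))=\Psi(\gamma)\Phi(\tilde\alpha)=\Psi(\beta)\Psi(\alpha).
\]

Finally, small coproducts in~$\cat N$ are given by disjoint unions of $G$-sets. So $\Psi$ preserves them by the first claim of Lemma~\ref{Lem:orbits}.
\end{proof}

%------------------------------------------------------------------
\section{The Green equivalence for diagrams}\label{sec:Green}
%------------------------------------------------------------------

\begin{Def}\label{Def:diagram}
A \emph{Green diagram} consists of a category~$I$ whose arrows form a set, a functor $i\mapsto T_i$ from~$I$ to $G$-sets, and a sieve $\cS_i$ on each~$T_i$. We require that $T(a)u\in\cS_j$ for all $a\colon i\to j$ and $u\in\cS_i$.

For an orbit~$U$, the \emph{coset category} $\Delta_U$ has as objects the pairs $d=(i,u)$ with $u\colon U\to T_i$ in~$\cS_i$. Its arrows $(i,u)\to(j,v)$ are the $a\colon i\to j$ with $T(a)u=v$. A map of orbits $\varphi\colon V\to U$ induces a functor $\Delta_U\to\Delta_V$ by $d\mapsto d\varphi:=(i,u\varphi)$. We write $\Delta_Q$ for $\Delta_{G/Q}$, and $\fF$ for the family of all~$Q$ with $\Delta_Q\neq\varnothing$.
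\end{Def}

\begin{Exa}
In the situation of Theorem~\ref{Thm:intro}, take $T_i=G/H_i$ and let $\cS_i$ be the sieve of maps that factor through $G/D_i\to G/H_i$. Then $\Delta_Q$ is the coset poset of the Introduction.
\end{Exa}

\begin{Not}\label{Not:setup}
Fix a Green diagram and a family $\fX\subseteq\fF$, and put
\[
\cC_i=\frac{\MM(T_i;\cS_i)}{\MM(T_i;\cS_i\cap\fX)}\qquad\text{and}\qquad\cC=\frac{\MM(G;\fF)}{\MM(G;\fX)}.
\]
Induction along the maps $T(a)$ makes $i\mapsto\cC_i$ a pseudo-functor. Induction along $T_i\to G/G$ gives a cocone to~$\cC^\natural$.

Let $\cat J$ be the category of pairs $(d,e)$, where $e=(U,x)\in\EE^\circ_\fF$ and $d\in\Delta_U$. An arrow $(d,e)\to(d',e')$ is a pair $(a,f)$, where $f\colon e\to e'$ lies over some~$\varphi$ and $a\colon d\to d'\varphi$ is an arrow of~$\Delta_U$. We write $f_{d'}$ for $(\id,f)\colon(d'\varphi,e)\to(d',e')$, so that $(a,f)=f_{d'}\circ(a,\id)$. The projection $\pi\colon\cat J\to\EE^\circ_\fF$ is surjective on objects and on arrows.

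Let $\cat K(\cA)$ be the category of functors $\Phi\colon\cat J\to\cA$ such that:
\begin{enumerate}[(K1)]
\item For $d\in\Delta_U$, the functor $\Phi_d:=\Phi(d,-)\colon\MM(U)\to\cA$ is a $\oplus$-functor, and it is zero if $U$ is an $\fX$-orbit.
\item $\Phi(a,f)$ is invertible whenever $f$ is cocartesian.
\end{enumerate}
In particular, each $a\colon d\to d'$ in~$\Delta_U$ gives an isomorphism $\Phi_a\colon\Phi_d\Rightarrow\Phi_{d'}$. Let $\cat L(\cA)$ be the category of cocones $\EE^\circ_\fF\to\cA$ that vanish over $\fX$-orbits.
\end{Not}

\begin{Lem}\label{Lem:reduction}
The category $\cC^\natural$ is the amalgam of the~$\cC_i$ if and only if the functor $\pi^*\colon\cat L(\cA)\to\cat K(\cA)$ is an equivalence for every~$\cA$.
\end{Lem}

\begin{proof}
Postcomposition makes $i\mapsto\EE^\circ_{\cS_i}$ a functor on~$I$, and its total category is~$\cat J$. By transitivity of induction, the functors $\Lambda\colon\EE^\circ_{\cS_i}\to\cC_i$ are pseudo-natural in~$i$ and compatible with $\Lambda\colon\EE^\circ_\fF\to\cC$. Let $\cat L_i$ be the category of cocones $\EE^\circ_{\cS_i}\to\cA$ vanishing over $\fX$-orbits. We obtain a square that commutes up to isomorphism:
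\[
\xymatrix@R=1.6em{\Fun_\oplus(\cC^\natural,\cA)\ar[r]\ar[d]&\bilim_i\Fun_\oplus(\cC_i,\cA)\ar[d]\\ \cat L(\cA)\ar[r]&\bilim_i\cat L_i.}
\]
The left functor is an equivalence by Theorem~\ref{Thm:codescent} and Recollection~\ref{Rec:quotient}. For the same reason the right one is a bilimit of equivalences, hence an equivalence. An object of $\bilim_i\cat L_i$ is a functor on~$\cat J$ which inverts the arrows $(a,\id)$ and restricts to an object of each~$\cat L_i$. So this bilimit is $\cat K(\cA)$, and the bottom functor is~$\pi^*$.
\end{proof}

To descend a functor along~$\pi$, we must identify its values at the various $d\in\Delta_U$ coherently.

\begin{Def}
A \emph{transport} on $\Phi\in\cat K(\cA)$ is a family of natural transformations $\tau_{d,d'}\colon\Phi_d\Rightarrow\Phi_{d'}$, for all $\fF$-orbits~$U$ and all $d,d'\in\Delta_U$, such that:
\begin{enumerate}[(T1)]
\item $\tau_{d',d''}\tau_{d,d'}=\tau_{d,d''}$, and $\tau_{d,d'}=\Phi_a$ for every arrow $a\colon d\to d'$.
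\item $\tau_{d,d'}\circ\Phi(f_d)=\Phi(f_{d'})\circ\tau_{d\varphi,d'\varphi}$ for every arrow $f$ of~$\EE_\fF^\circ$ over $\varphi\colon V\to U$.
\end{enumerate}
By (T1) we have $\tau_{d,d}=\id$, so all the $\tau_{d,d'}$ are invertible.
\end{Def}

\begin{Prop}\label{Prop:transport}
Suppose that $\Delta_Q$ is simply connected for every $Q\in\fF\smallsetminus\fX$ which is infinite or a vertex of~$\MM$. Then every $\Phi\in\cat K(\cA)$ admits a transport. Moreover, every morphism $\eta\colon\Phi\Rightarrow\Phi'$ in~$\cat K(\cA)$ commutes with any given transports on $\Phi$ and~$\Phi'$.
\end{Prop}

\begin{proof}
Say that an $\fF$-orbit $U$ has type~0 if it is an $\fX$-orbit. Otherwise say that it has type~1 if $\Delta_U$ is simply connected, and type~2 if not. By hypothesis, an orbit of type~2 has finite stabilizers and satisfies $\MM(U)=\MM(U;\cP_U)$.

In type~0 we put $\tau=0$. In type~1, the functor $d\mapsto\Phi_d$ extends to~$\Pi(\Delta_U)$, and we let $\tau_{d,d'}$ be the image of the unique arrow $d\to d'$. In both cases (T1) holds. We also have:
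\begin{enumerate}
\item[$(*)$] If $U$ has type 0 or~1, and $\tau$ is defined over~$V$ and satisfies (T1) there, then (T2) holds for all $\varphi\colon V\to U$.
\end{enumerate}
Indeed, in type~0 both sides of (T2) have target zero. In type~1, if there is an arrow $a\colon d\to d'$ then both sides equal $\Phi(a,f)$. The general case follows by composing and inverting along a zigzag.

We treat type~2 by induction on the order~$n$ of the stabilizers. Assume that $\tau$ is defined, and satisfies (T1) and~(T2), on all orbits with stabilizers of order less than~$n$. Let $U$ have type~2 and stabilizers of order~$n$. For $d\in\Delta_U$, property (K2) identifies the cocone $\Phi_d\Lambda$ on $\EE^\circ_{\cP_U}$ with
\[
(\varphi\colon V\to U,\ y)\longmapsto\Phi_{d\varphi}(y).
\]
The orbits $V$ occurring here have smaller stabilizers. By (T2), the $\tau_{d\varphi,d'\varphi}$ therefore form a morphism of cocones $\Phi_d\Lambda\Rightarrow\Phi_{d'}\Lambda$. Since $\MM(U)=\MM(U;\cP_U)$, Theorem~\ref{Thm:codescent} provides a \emph{unique} $\tau_{d,d'}\colon\Phi_d\Rightarrow\Phi_{d'}$ that satisfies (T2) for all cocartesian~$f$ over non-invertible~$\varphi$.

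Any arrow is a cocartesian arrow followed by a vertical one, so naturality of~$\tau_{d,d'}$ gives (T2) for all~$f$ over non-invertible~$\varphi$. The transformations $\tau_{d',d''}\tau_{d,d'}$ and~$\Phi_a$ have the properties that characterize $\tau_{d,d''}$ and~$\tau_{d,d'}$ respectively, which proves~(T1). If $\psi\colon U'\to U$ is an isomorphism, then carrying $\tau_{d,d'}$ across the isomorphisms $\Phi_{d\psi}\cong\Phi_d\psi_!$ gives a transformation with the property that characterizes $\tau_{d\psi,d'\psi}$. This proves (T2) over~$\psi$.

Together with~$(*)$, this completes the inductive step. Orbits with infinite stabilizers have type 0 or~1, so $(*)$ gives the remaining instances of~(T2).

It remains to see that $\eta_{d'}\tau_{d,d'}=\tau'_{d,d'}\eta_d$ for transports $\tau$ and~$\tau'$. This is trivial in type~0 and follows from (T1) in type~1. In type~2, induction on~$n$ and (T2) show that the two sides agree after composition with $\Lambda\colon\EE^\circ_{\cP_U}\to\MM(U)$. So they agree by Theorem~\ref{Thm:codescent}.
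\end{proof}

For the converse we need objects of $\cat K(\cA)$ that detect the topology of~$\Delta_Q$.

\begin{Lem}[Twisted Brauer construction]\label{Lem:Brauer}
Let $Q\in\fF\smallsetminus\fX$ and $O=G/Q$. Suppose that $\cA$ has all coproducts, and let $h\colon\MM(O)\to\cA$ be a $\oplus$-functor vanishing on $\MM(O;\cP_O)$. Let $L$ be a functor from $\Pi(\Delta_O)$ to sets. Then
\[
\Phi^L\big(d,(U,x)\big)=\coprod_{t\colon O\to U}\ \coprod_{\ell\in L(dt)}h(t^*x)
\]
defines an object $\Phi^L$ of~$\cat K(\cA)$.
\end{Lem}

\begin{proof}
Let $(a,f)\colon(d,(U,x))\to(d',(V,y))$ lie over $\varphi\colon U\to V$. For each~$t$, the arrow $a$ is also an arrow $dt\to d'\varphi t$ of~$\Delta_O$. We map the summand $(t,\ell)$ to the summand $(\varphi t,L(a)\ell)$ by applying~$h$ to $t^*x\to t^*\varphi^*y\cong(\varphi t)^*y$. This defines a functor.

It satisfies (K1), because each $ht^*$ is a $\oplus$-functor and there is no map from~$O$ to an $\fX$-orbit. It inverts $(a,\id)$ because $L(a)$ is bijective. It remains to consider $f_{d'}$ for $f$ cocartesian, so that $y=\varphi_!x$. For this it suffices that, for each $s\colon O\to V$, the map
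\[
\coprod_{t\,:\,\varphi t=s}h(t^*x)\longrightarrow h(s^*\varphi_!x)
\]
be invertible. By (M3) and Remark~\ref{Rem:sums}, $s^*\varphi_!x$ is the coproduct, over the orbits~$W$ of $O\times_VU$, of the objects $x|_W$ induced along $W\to O$. The orbits that map isomorphically to~$O$ correspond to the lifts~$t$ of~$s$, and they contribute~$t^*x$. The others contribute objects of $\MM(O;\cP_O)$, which $h$ kills.
\end{proof}

\begin{Thm}[The Green equivalence for diagrams]\label{Thm:main}
Let $\MM$ be a left Mackey 2-functor for a discrete group~$G$. Let $(T_i,\cS_i)_{i\in I}$ be a Green diagram and let $\fX\subseteq\fF$ be a family. Consider the statement that induction yields
\begin{equation}\label{eq:main}
\colim_{i\in I}\ \frac{\MM(T_i;\cS_i)}{\MM(T_i;\cS_i\cap\fX)}\isotoo\bigg(\frac{\MM(G;\fF)}{\MM(G;\fX)}\bigg)^\natural .
\end{equation}
\begin{enumerate}[\rm(a)]
\item If $\Delta_Q$ is simply connected for every $Q\in\fF\smallsetminus\fX$ which is infinite or a vertex of~$\MM$, then \eqref{eq:main} holds.
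\item If \eqref{eq:main} holds, then $\Delta_Q$ is simply connected for every vertex $Q\in\fF\smallsetminus\fX$.
\end{enumerate}
In particular, if $G$ is finite then the condition in {\rm(b)} is necessary and sufficient.
\end{Thm}

\begin{proof}
We use the criterion of Lemma~\ref{Lem:reduction}.

(a) For $\Psi\in\cat L(\cA)$, the identities form a transport on~$\Psi\pi$. By Proposition~\ref{Prop:transport}, the component at $(d,e)$ of any $\eta\colon\Psi\pi\Rightarrow\Psi'\pi$ is then independent of~$d$. As $\pi$ is surjective on objects and arrows, $\eta$ comes from a unique $\Psi\Rightarrow\Psi'$. So $\pi^*$ is fully faithful.

Now let $\Phi\in\cat K(\cA)$, with a transport~$\tau$. Choose an object $d_U\in\Delta_U$ for every $\fF$-orbit~$U$. For $f\colon(V,y)\to(U,x)$ over~$\varphi$, put
\[
\Psi(U,x)=\Phi_{d_U}(x)\qquad\text{and}\qquad\Psi(f)=\Phi(f_{d_U})\circ\tau_{d_V,\,d_U\varphi}.
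\]
If $g\colon(W,z)\to(V,y)$ lies over~$\psi$, then (T2) and (T1) give
\[
\Psi(f)\Psi(g)=\Phi(f_{d_U})\,\Phi(g_{d_U\varphi})\,\tau_{d_V\psi,\,d_U\varphi\psi}\,\tau_{d_W,\,d_V\psi}=\Psi(fg).
\]
So $\Psi$ is a functor, and it lies in $\cat L(\cA)$ by (K1) and~(K2). The isomorphisms $\tau_{d_U,d}\colon\Psi(U,x)\to\Phi_d(x)$ are natural for the arrows $(a,\id)$ by~(T1). They are natural for the arrows~$f_d$ because
\[
\tau_{d_U,d}\,\Psi(f)=\Phi(f_d)\,\tau_{d_U\varphi,\,d\varphi}\,\tau_{d_V,\,d_U\varphi}=\Phi(f_d)\,\tau_{d_V,\,d\varphi}.
\]
Hence $\Psi\pi\cong\Phi$, and $\pi^*$ is an equivalence.

(b) Let $Q\in\fF\smallsetminus\fX$ be a vertex and $O=G/Q$. Choose $x_0\in\MM(O)$ outside $\MM(O;\cP_O)$. That subcategory is closed under retracts, so $x_0$ is non-zero in the quotient $\cB=\MM(O)/\MM(O;\cP_O)$. Let $\cA$ be the \emph{opposite} of the category of abelian groups, and let $h=\Hom_\cB(-,x_0)$. Then Lemma~\ref{Lem:Brauer} applies, and $h(x_0)\ne0$. Write $e_0=(O,x_0)$.

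First let $L$ be the constant one-point functor. The formula for $\Phi^L$ then does not involve~$d$, so $\Phi^L=\Psi\pi$ with $\Psi\in\cat L(\cA)$. Let $\Gamma$ be a connected component of~$\Delta_O$. Projection onto the summands~$t$ with $dt\in\Gamma$ is an endomorphism of~$\Phi^L$. Since $\pi^*$ is full, its component at $(d,e_0)$ does not depend on $d\in\Delta_O$. But on the non-zero summand $t=\id_O$ it is the identity if $d\in\Gamma$ and zero otherwise. Hence $\Gamma=\Delta_O$.

Next fix $d_0\in\Delta_O$ and let $L=\Hom_{\Pi(\Delta_O)}(d_0,-)$. Since $\pi^*$ is essentially surjective, the functor $d\mapsto\Phi^L(d,e_0)$ on~$\Delta_O$ is isomorphic to a constant one. So every loop~$\gamma$ at~$d_0$ acts as the identity on $\Phi^L(d_0,e_0)$. But $\gamma$ maps the non-zero summand $(\id_O,1)$ identically onto the summand $(\id_O,\gamma)$. Hence $\gamma=1$.
\end{proof}

We now specialize to a single subgroup.

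\begin{Cor}\label{Cor:BD}
The equivalence~\eqref{eq:BD} holds for all discrete groups $D\le H\le G$ and all left Mackey 2-functors.
\end{Cor}

\begin{proof}
Let $I$ be a point and $T=G/H$, with the sieve defined by~$D$. Then $\Delta_Q$ is the discrete set of cosets $gH$ with $Q\le{}^gD$, and $\fF$ is the family generated by~$D$. Let $\fX$ be the family of those~$Q$ for which $\Delta_Q$ has at least two elements. Since ${}^{g}D\cap{}^{g'}D={}^{g}(D\cap{}^{g\inv g'}D)$, this is the family generated by~$\fX_0$ in~$G$.

If $Q\le D$ lies in~$\fX$, then $\Delta_Q$ contains a coset other than~$H$, so $Q\le D\cap{}^gD$ for some $g\notin H$. Thus the left-hand denominator of~\eqref{eq:main} is $\MM(H;\fX_0)$. For $Q\in\fF\smallsetminus\fX$ the set $\Delta_Q$ is a point. We conclude by Theorem~\ref{Thm:main}\,(a) and Remark~\ref{Rem:amalgam}.
\end{proof}

\begin{Rem}\label{Rem:optimal}
Let $G$ be finite, and suppose that \eqref{eq:main} holds for this one-point diagram and some family~$\fX'$. By Theorem~\ref{Thm:main}\,(b), $\fX'$ contains every vertex subconjugate to a member of~$\fX_0$. Objects over a non-vertex are retracts of sums of objects induced from smaller subgroups. Induction on the order therefore gives $\MM(G;\fX_0)\subseteq\MM(G;\fX')$. So for each individual~$\MM$, Green's denominator is the smallest one available for the pair $(H,D)$.
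\end{Rem}

%------------------------------------------------------------------
\section{The role of idempotent-completion}\label{sec:nose}
%------------------------------------------------------------------

In this section all the categories $\MM(T)$ are idempotent-complete. By Corollary~\ref{Cor:BD}, induction is a fully faithful functor
\begin{equation}\label{eq:nose}
\Ind_H^G\colon\frac{\MM(H;D)}{\MM(H;\fX_0)}\longrightarrow\frac{\MM(G;D)}{\MM(G;\fX_0)} .
\end{equation}
We determine its essential image. The first step elaborates on \cite[Remark~2.8]{BD21}.

\begin{Lem}\label{Lem:complement}
Let $\cC$ be an idempotent-complete additive category and $\cB$ a full additive subcategory closed under retracts. Let $s\colon x\to y$ be a split monomorphism in $\cC/\cB$. Then there is an isomorphism $x\oplus c\simeq y\oplus z$ in~$\cC$ with $z\in\cB$, such that $c$ is a complement of~$s$ in~$\cC/\cB$. If $s$ is invertible then $c\in\cB$.
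\end{Lem}

\begin{proof}
Lift $s$ and a retraction~$r$ to~$\cC$, and factor $\id_x-rs$ as $\delta\gamma$ through some $z\in\cB$. Then $(s,\gamma)\colon x\to y\oplus z$ is a split monomorphism in~$\cC$. Let $c$ be a complement. If $s$ is invertible then $c$ vanishes in~$\cC/\cB$, so it is a retract of an object of~$\cB$.
\end{proof}

\begin{Prop}\label{Prop:nose}
An object $m\in\MM(G;D)$ lies in the essential image of~\eqref{eq:nose} if and only if there is an isomorphism in~$\MM(G)$
\begin{equation}\label{eq:stable}
m\oplus\Ind_H^Gn\oplus z\ \simeq\ \Ind_H^Gn'\oplus z'
\end{equation}
with $n,n'\in\MM(H;D)$ and $z,z'\in\MM(G;\fX_0)$. If the categories $\MM(T)$ have countable coproducts, which is automatic for infinite~$G$, then \eqref{eq:nose} is an equivalence.
\end{Prop}

\begin{proof}
Necessity follows from Lemma~\ref{Lem:complement}, with $n=0$. Conversely, \eqref{eq:stable} gives a split monomorphism $\Ind_H^Gn\to\Ind_H^Gn'$ in the quotient, with complement~$m$. By full faithfulness it is induced from a split monomorphism $n\to n'$ in the quotient over~$H$. The latter has a complement~$c$ by Lemma~\ref{Lem:complement}, and $m\simeq\Ind_H^Gc$ in the quotient.

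The last claim is an Eilenberg swindle, as in \cite{Fre66}. Write $m\oplus m'\simeq\Ind_D^Gx$ and put $n=\Ind_D^H\big(\coprod_{\mathbb N}x\big)$. Induction is a left adjoint, so $\Ind_H^Gn\simeq\coprod_{\mathbb N}(m\oplus m')\simeq m\oplus\Ind_H^Gn$. This is an instance of~\eqref{eq:stable}.
\end{proof}

To obstruct \eqref{eq:stable} we use characters. For a finite group~$K$ and $x\in\Db(\mods\bbZ K)$, let $\chi_x(g)$ be the alternating sum of the traces of~$g$ on $\mathbb Q\otimes H^*(x)$. The next lemma is a variant of Green's theorem on zeros of characters \cite{Gre62}.

\begin{Lem}\label{Lem:zero}
Let $K=\langle h\rangle$ be cyclic of order~$6$. If $x\in\Db(\mods\bbZ K)$ is a retract of an object induced from a proper subgroup, then $\chi_x(h)=0$.
\end{Lem}

\begin{proof}
By transitivity of induction, we may write $K=C_p\times E$ with $p\in\{2,3\}$ so that $x$ is a retract of some $\Ind_E^Ky$. Let $R$ be the discrete valuation ring obtained from the $p$-adic integers by adjoining the $|E|$-th roots of unity. Then $RE$ is a product of copies of~$R$, so $R\otimes y$ is a perfect complex. Hence $R\otimes x$ is perfect over~$RK$.

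The ring $RK$ is a product of copies of the local ring~$RC_p$. So each component of $R\otimes x$ is represented by a bounded complex of finitely generated free $RC_p$-modules. On each of these modules $h$ acts as a scalar times a generator of~$C_p$, and so has trace zero.
\end{proof}

\begin{Thm}\label{Thm:counter}
Let $G=C_6\wr C_2$ and $D=C_6\times1$, and let $H=C_6\times C_6=N_G(D)$. Let $\MM$ be either of the Mackey 2-functors $\mods(\bbZ-)$ and $\Db(\mods\bbZ-)$. Then \eqref{eq:nose} is not essentially surjective.
\end{Thm}

\begin{proof}
Both take idempotent-complete values, the second by \cite{BS01}. Here $\fX_0=\{1\}$. Let $c$ generate~$C_6$, and put $h=(c^3,c^2)$, $K=\langle h\rangle$ and $m=\bbZ[G/K]$.

The subgroups $K_2=\langle(c^3,1)\rangle$ and $K_3=\langle(1,c^2)\rangle$ have coprime indices in~$K$. So the trivial $\bbZ K$-module is a retract of $\bbZ[K/K_2]\oplus\bbZ[K/K_3]$. Both subgroups are $G$-conjugate into~$D$, hence $m\in\MM(G;D)$. Since $h$ fixes a point of~$G/K$, we have $\chi_m(h)\neq0$.

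The only other conjugate of~$h$ is $h'=(c^2,c^3)$. Let $n\in\MM(H;D)$. As $H$ is abelian, the Mackey formula shows that the restrictions of~$n$ to $\langle h\rangle$ and~$\langle h'\rangle$ are retracts of objects induced from $\langle h\rangle\cap D$ and $\langle h'\rangle\cap D$. These groups have orders $2$ and~$3$. By Lemma~\ref{Lem:zero},
\[
\chi_{\Ind_H^Gn}(h)=\chi_n(h)+\chi_n(h')=0 .
\]
The same lemma gives $\chi_z(h)=0$ for all $z\in\MM(G;1)$. So $m$ satisfies no relation~\eqref{eq:stable}.
\end{proof}

%------------------------------------------------------------------
\section{Examples of diagrams}\label{sec:examples}
%------------------------------------------------------------------

The coset categories do not depend on~$\MM$. So each computation below applies at once to all the Mackey 2-functors of \cite[Chapter~4]{BD20}.

\begin{Exa}[Normalizers]\label{Exa:normalizer}
Let $G$ be finite, of order divisible by~$p$. Let $I$ be the poset of conjugacy classes of non-empty chains $\sigma$ of non-trivial $p$-subgroups, with an arrow $[\sigma]\to[\sigma']$ when $\sigma'$ is conjugate to a subchain of~$\sigma$. That subchain is determined by the orders of its terms. Hence the classes themselves, $T_{[\sigma]}\simeq G/N_G(\sigma)$, form a diagram of $G$-sets. We give each one the sieve of all maps from $G$-sets whose stabilizers are $p$-groups.

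For a $p$-subgroup~$Q$, the nerve of $\Delta_Q$ is the barycentric subdivision of the poset of non-trivial $p$-subgroups~$P$ normalized by~$Q$. If $Q\neq1$, this poset is contractible by Quillen's homotopy $P\le PQ\ge Q$; see \cite{Qui78}.
\end{Exa}

\begin{proof}[Proof of Corollary~\ref{Cor:intro-norm}]
In Example~\ref{Exa:normalizer} we have $\fF=\fF_p$. Apply Theorem~\ref{Thm:main}\,(a) with $\fX=\{1\}$.
\end{proof}

\begin{Exa}[Parabolic subgroups]\label{Exa:Lie}
Let $G$ be the group of rational points of a connected reductive group over a finite field of characteristic~$p$, with BN-pair of rank $r\ge1$. Its building is the poset of proper parabolic subgroups. We use two classical facts. The building is homotopy equivalent to a non-empty wedge of $(r-1)$-spheres \cite{Sol69}. It is also $G$-homotopy equivalent to the poset of non-trivial $p$-subgroups \cite{Qui78,TW91}. By Example~\ref{Exa:normalizer}, every non-trivial $p$-subgroup therefore has contractible fixed points on it.

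Consider the diagram of the pairs $S\le P_J$ with $|J|\le s$. Let $Q$ be a $p$-subgroup. By Sylow's theorem, and because parabolic subgroups are self-normalizing, its coset poset is the poset $\Delta_Q^{s}$ of parabolic subgroups of rank at most~$s$ that contain~$Q$.

The nerve of $\Delta_Q^{s}$ is obtained from that of $\Delta_Q^{s-1}$ by attaching a cone for each parabolic $P\ge Q$ of rank~$s$. The base of this cone is the fixed subposet of $QO_p(P)/O_p(P)$ on the building of $P/O_p(P)$. It is contractible or a wedge of $(s-1)$-spheres, hence simply connected if $s\ge3$. By van Kampen's theorem, $\Delta_Q^{s-1}\subseteq\Delta_Q^{s}$ then induces an equivalence of fundamental groupoids. Since $\Delta_Q^{r}$ has the largest element~$G$, it follows that $\Delta_Q^{2}$ is simply connected.
\end{Exa}

\begin{proof}[Proof of Corollary~\ref{Cor:intro-Lie}]
Apply Theorem~\ref{Thm:intro} to Example~\ref{Exa:Lie} with $s=2$ and $\fX=\varnothing$. For modules and for derived categories of sheaves, all the categories are idempotent-complete. The index of~$S$ is invertible in~$\kk$, so averaging shows that every object over $P_J$ or~$G$ is a retract of one induced from~$S$.
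\end{proof}

\begin{Rem}
In rank two, with Borel subgroup~$B$ and maximal parabolics $P_1$ and~$P_2$, take $s=1$. Then $\Delta_Q^1$ is contractible for every $p$-subgroup $Q\ne1$, but it is a wedge of circles for $Q=1$. So $\stmod(\kk G)$ is the amalgam of
\[
\stmod(\kk P_1)\longleftarrow\stmod(\kk B)\longrightarrow\stmod(\kk P_2),
\]
whereas by Theorem~\ref{Thm:main}\,(b) the corresponding statement for $\mods(\kk G)$ is false.
\end{Rem}

We end with examples that lack ambidexterity.

\begin{Exa}[Infinite groups and na\"ive spectra]\label{Exa:left}
Let $G$ be any discrete group. For a ring~$R$, let $\MM(T)$ be the category of functors from $G\ltimes T$ to $R$-modules, so that $\MM(H)\simeq\Mod(RH)$. Alternatively, let $\MM(T)$ be the homotopy category of presheaves of spectra on the category of orbits over~$T$, so that $\MM(H)$ is the homotopy category of na\"ive $H$-spectra.

In both cases (M1) is clear, and left Kan extension is given by
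\[
(f_!x)(t')=\coprod_{f(t)=t'}x(t),
\]
where $t$ runs over points of~$T$ in the first case and over lifts of $t'\colon U\to T'$ to~$T$ in the second. This formula implies~(M3).
\end{Exa}

\begin{proof}[Proof of Corollary~\ref{Cor:intro-inf}]
The categories of Example~\ref{Exa:left} are idempotent-complete and have all coproducts. Apply Corollary~\ref{Cor:BD} and Proposition~\ref{Prop:nose}.
\end{proof}

\begin{Exa}[Trees]
Let $G=A*_CB$, and consider the diagram $G/A\leftarrow G/C\to G/B$ with the sieves of all maps. The nerve of $\Delta_Q$ is the subdivided $Q$-fixed subtree of the Bass--Serre tree, so it is empty or contractible. Hence, for every left Mackey 2-functor, $\MM(G;\{A,B\})^\natural$ is the amalgam of $\MM(A)\leftarrow\MM(C)\to\MM(B)$.
\end{Exa}

%------------------------------------------------------------------
\end{document}
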